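# Entropy structures from partitions of unity: a short direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrand proved that continuous partitions of unity with vanishing diameters recover the metric, topological and tail entropies of a dynamical system and yield a weak entropy structure. We give a short self-contained proof of all three of his main theorems. It rests on one observation: a continuous partition of unity gives almost no information about a point already known to lie in a small set. This lets Misiurewicz's averaging argument prove the tail variational principle directly on the original space. No variational principle is quoted, and no partition with small boundary is constructed.

## 1. Definitions and results

Let $T$ be a continuous self-map of a nonempty compact metric space $(X,d)$. Let $\mathcal M(X,T)$ be the weak-$*$ compact set of invariant Borel probability measures, and let $h(\mu)=h_\mu(T)$ be the Kolmogorov–Sinai entropy. We do not assume that $T$ is invertible, surjective, or of finite entropy.

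### Partitions of unity

A *partition of unity* is a finite indexed family $\Phi$ of Borel functions $X\to[0,1]$ with sum $1$. We identify a finite Borel partition with its family of indicators, and write $\mathbf 1$ for the trivial partition. Put
$$\Phi\vee\Psi=(\varphi\psi)_{\varphi\in\Phi,\psi\in\Psi},\qquad \Phi^n=\bigvee_{i=0}^{n-1}\Phi\circ T^i,\qquad \operatorname{diam}\Phi=\max_{\varphi\in\Phi}\operatorname{diam}\operatorname{supp}\varphi .$$

Let $\eta(t)=-t\log t$. For a probability measure $\nu$ and for $\mu\in\mathcal M(X,T)$, Ghys, Langevin and Walczak [GLW] define
$$I_\nu(\Phi)=\sum_{\varphi\in\Phi}\bigl(\eta(\nu(\varphi))-\nu(\eta\circ\varphi)\bigr),\qquad h_\mu(\Phi)=\lim_n\tfrac1n I_\mu(\Phi^n).$$
These are $\widetilde H_\nu(\Phi)$ and $\widetilde h_\mu(T,\Phi)$ in [C]. For Borel partitions they are the usual entropies. Their conditional versions are
$$I_\nu(\Phi|\Psi)=I_\nu(\Phi\vee\Psi)-I_\nu(\Psi),\qquad h_\mu(\Phi|\Psi)=h_\mu(\Phi\vee\Psi)-h_\mu(\Psi).$$

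For $K\subset X$ let $N(\Phi,K)=\sum_{\varphi\in\Phi}\sup_K\varphi$, with $N(\Phi,\emptyset)=0$. With $\Phi$ and $\Psi$ ranging over *continuous* partitions of unity, Carrand [C] defines
$$\widetilde h_\mu(T)=\sup_\Phi h_\mu(\Phi),\qquad \widetilde h_{\rm top}(T)=\sup_\Phi\lim_n\tfrac1n\log N(\Phi^n,X),$$
$$\widetilde h(T|\Psi)=\sup_\Phi\limsup_n\tfrac1n\log\sup_w\sum_{\psi\in\Psi^n}w_\psi N(\Phi^n,\operatorname{supp}\psi),\qquad \widetilde h^*(T)=\inf_\Psi\widetilde h(T|\Psi).$$
Here $w$ ranges over the probability vectors with $\inf\psi\le w_\psi\le\sup\psi$. Note that $\widetilde h(T|\mathbf 1)=\widetilde h_{\rm top}(T)$.

### Topological and tail entropy

Let $d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$. For $r\ge0$ and $\delta>0$, let $s_n(r,\delta)$ be the largest size of a set whose distinct points satisfy $\delta<d_n(x,y)\le r$. Put
$$\beta(r)=\sup_{\delta>0}\limsup_n\tfrac1n\log s_n(r,\delta).$$
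This function is nondecreasing. In terms of separated sets, the topological entropy and Misiurewicz's tail entropy [M2] are
$$h_{\rm top}(T)=\beta(\operatorname{diam}X),\qquad h^*(T)=\inf_{r>0}\beta(r).$$
Remark 1 recalls the translation from open covers.

### Entropy structures

For sequences $\mathcal F=(f_k)$ and $\mathcal G=(g_k)$ of real functions on the same set, write $\mathcal F\preceq\mathcal G$ if, for every $k$ and $\varepsilon>0$,
$$f_k\le g_\ell+\varepsilon\quad\text{everywhere, for all large }\ell .$$
This relation is transitive. The sequences are *equivalent* if it holds in both directions.

A *weak candidate* is a sequence $\mathcal F$ on $\mathcal M(X,T)$ that converges pointwise to $h$ and is almost increasing, meaning $\mathcal F\preceq\mathcal F$. A *candidate* is a nondecreasing one. For almost increasing sequences, "for all large $\ell$" can be replaced by "for some $\ell$". Our equivalence is therefore the uniform equivalence of [D] for candidates, and the weak uniform equivalence of [C] for weak candidates.

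An extension $\pi:(X',T')\to(X,T)$ is *principal* if every $\nu\in\mathcal M(X',T')$ has zero conditional entropy over $X$. That is,
$$\inf_{\mathcal P}h_\nu(\mathcal A\,|\,\pi^{-1}\mathcal P)=0\quad\text{for every finite Borel partition }\mathcal A\text{ of }X',\tag{P}$$
where $\mathcal P$ ranges over the finite Borel partitions of $X$.

In finite entropy this is the condition $h_\nu(T')=h_{\pi_*\nu}(T)$ written in [C]. That equality gives (P) because $h_\nu(\mathcal A|\pi^{-1}\mathcal P)\le h_\nu(T')-h_{\pi_*\nu}(\mathcal P)$. The conditional form also covers infinite entropy. It is the definition in [DH], from which [C] takes its extensions.

A candidate $(g_k)$ is an *entropy structure* if its lift $(g_k\circ\pi_*)$ to a zero-dimensional principal extension is equivalent to
$$\mathcal R=(\nu\mapsto h_\nu(\mathcal A_k))_k ,$$
where the $\mathcal A_k$ are refining clopen partitions of $X'$ with diameters tending to $0$. This definition presupposes that such extensions exist, which is the theorem of [DH]. We use only the defining properties of whichever extension is given.

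Let $\overline v$ denote the upper semicontinuous envelope of a function $v$. The *transfinite sequence* of a weak candidate $(f_k)$ is
$$u_0=0,\qquad u_\alpha=\lim_k\overline{\sup_{\gamma<\alpha}u_\gamma+h-f_k}.$$
A *superenvelope* is a real function $E\ge h$ such that $\overline{E-f_k}-(E-f_k)\to0$ pointwise.

### The theorem

**Theorem** (Carrand [C, Theorems 1.1–1.3]). *Let $\Psi_k$ be continuous partitions of unity with $\operatorname{diam}\Psi_k\to0$, and put $h_k(\mu)=h_\mu(\Psi_k)$.*

**(A)** *We have $\widetilde h_{\rm top}(T)=h_{\rm top}(T)$, and $\widetilde h_\mu(T)=h_\mu(T)=\lim_k h_k(\mu)$ for every $\mu\in\mathcal M(X,T)$.*

**(B)** *We have $\widetilde h^*(T)=h^*(T)=\lim_k\sup_\mu\bigl(h_\mu(T)-h_k(\mu)\bigr)$.*

**(C)** *The sequence $\mathcal H=(h_k)$ is a weak candidate equivalent to every entropy structure. It has the same transfinite sequence and the same superenvelopes as every entropy structure.*

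### Previous proofs

The only earlier proof I know is Carrand's.

- For (A), it uses partitions with null boundaries, a reduction to strictly positive partitions of unity, and the classical variational principle.
- For (B), it imports three substantial theorems: the existence of zero-dimensional principal extensions [DH], the invariance of $h^*$ under principal extensions [L, B], and the tail variational principle [D, B].
- For (C), it builds two auxiliary entropy structures and traps $\mathcal H$ between them.

The tail variational principle itself is due to Downarowicz [D] for homeomorphisms. Burguet [B] gave a more direct proof, using essential partitions, and extended it to maps. As noted in [DZ], these proofs use machinery such as a subadditive ergodic theorem or Lindenstrauss's theorem on the small boundary property. The proof for amenable groups in [DZ] uses zero-dimensional systems and other variational principles.

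### What is new

The new ingredient is the first inequality below, together with its direct proof.

**Proposition.** *For a continuous partition of unity $\Psi$, let*
$$\omega_\Psi(r)=\sup\{I_\nu(\Psi):\ \nu\text{ a probability measure with }\operatorname{diam}\operatorname{supp}\nu\le r\}.$$
*Then, for every $r\ge0$,*
$$\beta(r)-\omega_\Psi(r)\ \le\ \sup_{\mu\in\mathcal M(X,T)}\bigl(h_\mu(T)-h_\mu(\Psi)\bigr)\ \le\ \widetilde h(T|\Psi)\ \le\ \beta(\operatorname{diam}\Psi).$$

This chain gives (B) as $r\to0$, and the topological part of (A) when $\Psi=\mathbf 1$. It replaces the three imported theorems and the classical variational principle. The same modulus $\omega$ gives the rest of (A) and (C), with no null boundaries, positivity reduction or auxiliary structures. Beyond basic measure theory and topology, we use only elementary properties of the Shannon entropy of finite random variables.

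Several ideas are borrowed, and all are proved below. The calculus in Section 2 comes from [GLW]. The estimate in Lemma 1 and the last two inequalities of the Proposition streamline estimates in [GLW] and [C]. The averaging argument is Misiurewicz's [M1]; it was combined with mutual information, for another purpose, in [LT]. The semicontinuity and compactness argument in Section 4 follows [D] and [C].

## 2. Information and metric entropy

Draw a point $x$ with law $\nu$. Given $x$, independently draw a label $Y=\varphi\in\Phi$ with probability $\varphi(x)$ and a label $Z=\psi\in\Psi$ with probability $\psi(x)$. Then $(Y,Z)$ is a label for $\Phi\vee\Psi$.

Put $e_\Phi=\sum_\varphi\eta\circ\varphi\ge0$. Then $I_\nu(\Phi)=H(Y)-\nu(e_\Phi)$, which is the mutual information of $x$ and $Y$. It is nonnegative because $\eta$ is concave. The identity $\eta(st)=s\eta(t)+t\eta(s)$ gives $e_{\Phi\vee\Psi}=e_\Phi+e_\Psi$. Hence
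$$I_\nu(\Phi|\Psi)=H(Y|Z)-\nu(e_\Phi)=\sum_{\psi\in\Psi}\nu(\psi)\,I_{\nu_\psi}(\Phi),\tag{1}$$
where $\nu_\psi=\psi\nu/\nu(\psi)$ is the law of $x$ given $Z=\psi$. Here and below, terms of weight zero are omitted.

Formula (1) gives four properties.

**(I1)** $0\le I_\nu(\Phi|\Psi)\le\log|\Phi|$. In particular, $I_\nu$ is nondecreasing under joins.

**(I2)** $I_\nu(\Phi\vee\Phi'|\Psi\vee\Psi')\le I_\nu(\Phi|\Psi)+I_\nu(\Phi'|\Psi')$. Indeed, $H(Y,Y'|Z,Z')\le H(Y|Z)+H(Y'|Z')$ and $e$ is additive.

**(I3)** $I_\nu(\Phi|\Theta)\le I_\nu(\Phi|\Psi)+I_\nu(\Psi|\Theta)$. Indeed, the left side is at most $I_\nu(\Phi\vee\Psi|\Theta)=I_\nu(\Phi|\Psi\vee\Theta)+I_\nu(\Psi|\Theta)$, and (I2) applies with $\Phi'=\mathbf 1$.

**(I4)** The map $\nu\mapsto I_\nu(\Phi|\Psi)$ is concave. Indeed, $H(Y|Z)$ is concave in the joint law $(\nu(\varphi\psi))_{\varphi,\psi}$, and $\nu(e_\Phi)$ is affine. The map is weak-$*$ continuous when $\Phi$ and $\Psi$ are continuous.

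Write $F_n(\nu)=I_\nu(\Phi^n|\Psi^n)$. By (I1) and (I2),
$$0\le F_n\le n\log|\Phi|,\qquad F_{m+n}(\nu)\le F_m(\nu)+F_n(T^m_*\nu).\tag{2}$$
For invariant $\mu$, the sequence $F_n(\mu)$ is thus subadditive. Taking $\Psi=\mathbf 1$ shows that $h_\mu(\Phi)$ exists and is finite. In general we obtain
$$h_\mu(\Phi)-h_\mu(\Psi)\ \le\ h_\mu(\Phi|\Psi)=\inf_n\tfrac1nF_n(\mu)\ \le\ I_\mu(\Phi|\Psi).\tag{3}$$
The triangle inequality (I3) passes to the limit, so it also holds for $h_\mu(\cdot|\cdot)$.

**Lemma 1.** *Let $\Phi$ be continuous. Then $\omega_\Phi(r)\to0$ as $r\to0$. Moreover, for every partition of unity $\Psi$ and every $\mu\in\mathcal M(X,T)$,*
$$h_\mu(\Phi)\le h_\mu(\Psi)+\omega_\Phi(\operatorname{diam}\Psi).\tag{4}$$

*Proof.* We have
$$I_\nu(\Phi)=\sum_\varphi\int\bigl[\eta(\nu(\varphi))-\eta(\varphi(x))\bigr]\,d\nu(x).$$
If $\operatorname{diam}\operatorname{supp}\nu\le r$ and $x\in\operatorname{supp}\nu$, then $|\nu(\varphi)-\varphi(x)|\le\sup_{d(y,z)\le r}|\varphi(y)-\varphi(z)|$. Uniform continuity of $\eta$ and of each $\varphi$ gives the first claim.

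Each $\mu_\psi$ is carried by $\operatorname{supp}\psi$, so (1) gives $I_\mu(\Phi|\Psi)\le\omega_\Phi(\operatorname{diam}\Psi)$. Now apply (3). ∎

**Lemma 2.** *For every probability measure $\mu$, finite Borel partition $\mathcal P$ and $\varepsilon>0$, some continuous $\Phi$ satisfies $I_\mu(\mathcal P|\Phi)<\varepsilon$.*

*Proof.* Write $\mathcal P=(P_a)$. Given $t>0$, choose compact sets $K_a\subset P_a$ with $\mu(\bigcup_aK_a)>1-t$. The open sets $X\setminus\bigcup_{b\ne a}K_b$ cover $X$. Let $\Phi=(\varphi_a)$ be a continuous partition of unity subordinate to them.

Then $\varphi_b=1_{P_b}$ on $\bigcup_aK_a$, so $\mu(1_{P_a}\varphi_b)\to\mu(P_a\cap P_b)$ as $t\to0$. Since $e_{\mathcal P}=0$, formula (1) expresses $I_\mu(\mathcal P|\Phi)$ as a continuous function of these finitely many numbers. It therefore tends to $I_\mu(\mathcal P|\mathcal P)=0$. ∎

**Proof of the metric part of (A).** Taking for $\Psi$ in (4) Borel partitions of small diameter gives $\widetilde h_\mu(T)\le h_\mu(T)$. Lemma 2 and (3) give the reverse inequality. Taking $\Psi=\Psi_k$ in (4) gives $\liminf_kh_k(\mu)\ge h_\mu(\Phi)$ for every continuous $\Phi$. Since $h_k(\mu)\le\widetilde h_\mu(T)$, we conclude that
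$$\lim_kh_k(\mu)=\sup_{\Phi\text{ continuous}}h_\mu(\Phi)=h_\mu(T).\tag{5}$$
∎

## 3. Topological and tail entropy

We prove the three inequalities of the Proposition in turn.

**First inequality.** Fix $\delta>0$ and a continuous $\Phi$ with $\operatorname{diam}\Phi\le\delta$. Let $S_n$ be a set realizing $s_n=s_n(r,\delta)$, and let $\sigma_n$ be the uniform probability measure on $S_n$. The idea is that $\Phi^n$ identifies a point of $S_n$ exactly, while $\Psi^n$ reveals little about it.

Distinct points of $S_n$ are more than $\delta$ apart at some time $i<n$. Hence each $\theta\in\Phi^n\vee\Psi^n$ is nonzero at no more than one point of $S_n$. With $t=\max_{S_n}\theta$, its contribution to $I_{\sigma_n}(\Phi^n\vee\Psi^n)$ is
$$\eta(t/s_n)-\eta(t)/s_n=\sigma_n(\theta)\log s_n .$$
Summing over $\theta$ gives $I_{\sigma_n}(\Phi^n\vee\Psi^n)=\log s_n$.

On the other hand, $T^iS_n$ has diameter at most $r$ for each $i<n$. By (I2),
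$$I_{\sigma_n}(\Psi^n)\le\sum_{i<n}I_{T^i_*\sigma_n}(\Psi)\le n\,\omega_\Psi(r).$$
Subtracting, we get
$$F_n(\sigma_n)\ge\log s_n-n\,\omega_\Psi(r).\tag{6}$$

Now put $\mu_n=\frac1n\sum_{i<n}T^i_*\sigma_n$, and fix $m\le n$. For each $0\le j<m$, cut $\{0,\dots,n-1\}$ into blocks of length $m$ starting at integers $i\equiv j\pmod m$, together with at most two shorter end blocks. By (2),
$$F_n(\sigma_n)\le\sum_{\substack{0\le i<n\\ i\equiv j\ (\mathrm{mod}\ m)}}F_m(T^i_*\sigma_n)+2m\log|\Phi| .$$
Sum over $j$ and divide by $mn$. The concavity of $F_m$ and (6) give
$$\frac{\log s_n}n-\omega_\Psi(r)\le\frac{F_m(\mu_n)}m+\frac{2m\log|\Phi|}n.\tag{7}$$

Choose a subsequence along which $\frac1n\log s_n$ tends to its upper limit and $\mu_n$ converges to some $\mu$. This $\mu$ is invariant, because $\|T_*\mu_n-\mu_n\|\le2/n$. Each $F_m$ is continuous, so we may pass to the limit in (7) and then take the infimum over $m$. By (3) and (5),
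$$\limsup_n\frac{\log s_n(r,\delta)}n-\omega_\Psi(r)\le h_\mu(\Phi\vee\Psi)-h_\mu(\Psi)\le h_\mu(T)-h_\mu(\Psi).$$
Since $\delta$ was arbitrary, the first inequality follows.

**Second inequality.** Let $\Phi$ be continuous. If $\nu$ is carried by $K$, Jensen's inequality gives
$$I_\nu(\Phi^n)\le\sum_{\varphi\in\Phi^n}\nu(\varphi)\log\frac{\sup_K\varphi}{\nu(\varphi)}\le\log N(\Phi^n,K).$$
For invariant $\mu$, apply this to each $\mu_\psi$ with $\psi\in\Psi^n$. By (1) and Jensen's inequality again,
$$I_\mu(\Phi^n|\Psi^n)\le\log\sum_{\psi\in\Psi^n}\mu(\psi)\,N(\Phi^n,\operatorname{supp}\psi).$$
The weights $w_\psi=\mu(\psi)$ are admissible in the definition of $\widetilde h(T|\Psi)$. Hence (3) gives $h_\mu(\Phi)-h_\mu(\Psi)\le\widetilde h(T|\Psi)$. Take the supremum over $\Phi$ and use (5).

**Third inequality.** Fix a continuous $\Phi=(\varphi_a)$ and $\varepsilon>0$. Choose $\delta>0$ such that $|\varphi_a(x)-\varphi_a(y)|\le\varepsilon/|\Phi|$ for all $a$ whenever $d(x,y)\le\delta$.

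Let $K=\operatorname{supp}\psi$ with $\psi\in\Psi^n$. Its $d_n$-diameter is at most $\operatorname{diam}\Psi$. Let $S\subset K$ be a maximal set whose distinct points satisfy $d_n>\delta$. Then $|S|\le s_n(\operatorname{diam}\Psi,\delta)$, and every point of $K$ is within $d_n$-distance $\delta$ of $S$. Therefore
$$N(\Phi^n,K)\le\sum_{x\in S}\ \sum_{a_0,\dots,a_{n-1}}\ \prod_{i<n}\Bigl(\varphi_{a_i}(T^ix)+\frac{\varepsilon}{|\Phi|}\Bigr)=|S|(1+\varepsilon)^n\le s_n(\operatorname{diam}\Psi,\delta)(1+\varepsilon)^n .$$
The same bound holds for every weighted average over $\psi$. The exponential growth rate of these averages is thus at most $\beta(\operatorname{diam}\Psi)+\varepsilon$. Let $\varepsilon\to0$ and take the supremum over $\Phi$. The Proposition is proved. ∎

**Proof of the topological part of (A).** Take $\Psi=\mathbf 1$ and $r=\operatorname{diam}X$. Since $\omega_{\mathbf 1}=0$ and $h_\mu(\mathbf 1)=0$, the Proposition reads
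$$h_{\rm top}(T)\le\sup_\mu h_\mu(T)\le\widetilde h_{\rm top}(T)\le h_{\rm top}(T).$$
∎

**Proof of (B).** Let $r\downarrow0$ in the Proposition. By Lemma 1, every continuous $\Psi$ satisfies
$$h^*(T)\le\sup_\mu\bigl(h_\mu(T)-h_\mu(\Psi)\bigr)\le\widetilde h(T|\Psi)\le\beta(\operatorname{diam}\Psi).$$
Since $\limsup_k\beta(\operatorname{diam}\Psi_k)\le h^*(T)$, both middle terms tend to $h^*(T)$ along $\Psi_k$. It also follows that $\inf_\Psi\widetilde h(T|\Psi)=h^*(T)$. Only finite quantities were subtracted in this section, so the argument covers infinite entropy. ∎

## 4. Entropy structures: proof of (C)

By (4), $h_k\le h_\ell+\omega_{\Psi_k}(\operatorname{diam}\Psi_\ell)$. Together with (5), this shows that $\mathcal H$ is a weak candidate.

**Equivalence.** Let $\mathcal G=(g_k)$ be an entropy structure, with $\pi$, $(\mathcal A_k)$ and $\mathcal R$ as in its definition. We show that $\mathcal H'=(h_k\circ\pi_*)$ is equivalent to $\mathcal R$. Directly from the definitions, $h_\nu(\Phi\circ\pi)=h_{\pi_*\nu}(\Phi)$ for every partition of unity $\Phi$ on $X$, and likewise for conditional entropies.

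Lemma 1, applied on $X'$, gives
$$h_k(\pi_*\nu)\le h_\nu(\mathcal A_\ell)+\omega_{\Psi_k\circ\pi}(\operatorname{diam}\mathcal A_\ell).$$
Thus $\mathcal H'\preceq\mathcal R$.

For the converse, fix $k$ and $\varepsilon>0$. For each continuous $\Phi$ on $X$, put
$$U_\Phi=\{\nu\in\mathcal M(X',T'):\ h_\nu(\mathcal A_k\,|\,\Phi\circ\pi)<\varepsilon\}.$$
Since $\mathcal A_k$ is clopen, (3) and (I4) show that this conditional entropy is an infimum of continuous functions of $\nu$. So $U_\Phi$ is open.

These sets cover $\mathcal M(X',T')$. Indeed, the triangle inequality and (3) give
$$h_\nu(\mathcal A_k\,|\,\Phi\circ\pi)\le h_\nu(\mathcal A_k\,|\,\pi^{-1}\mathcal P)+I_{\pi_*\nu}(\mathcal P|\Phi).$$
Given $\nu$, make the first term less than $\varepsilon/2$ by (P), and then the second by Lemma 2.

Take a finite subcover $U_{\Phi_1},\dots,U_{\Phi_p}$. By (3) and (4), every $\nu$ satisfies
$$h_\nu(\mathcal A_k)\le\max_i h_{\pi_*\nu}(\Phi_i)+\varepsilon\le h_\ell(\pi_*\nu)+\max_i\omega_{\Phi_i}(\operatorname{diam}\Psi_\ell)+\varepsilon .$$
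The last maximum does not depend on $\nu$ and tends to $0$ as $\ell\to\infty$. Thus $\mathcal R\preceq\mathcal H'$.

The lifts of $\mathcal H$ and $\mathcal G$ are therefore equivalent. The map $\pi_*:\mathcal M(X',T')\to\mathcal M(X,T)$ is onto: lift $\mu$ to any probability measure on $X'$ and take a limit point of its Cesàro averages. Hence $\mathcal H$ and $\mathcal G$ are equivalent.

**Transfinite sequence and superenvelopes.** Let $v:\mathcal M(X,T)\to(-\infty,\infty]$ be any function. Taking envelopes preserves order and commutes with adding constants. So the relations $\mathcal H\preceq\mathcal G$ and $\mathcal G\preceq\mathcal H$ give, pointwise,
$$\limsup_\ell\overline{v-g_\ell}\le\inf_k\overline{v-h_k},\qquad \limsup_k\overline{v-h_k}\le\inf_\ell\overline{v-g_\ell}.$$
Both sequences therefore converge to the same function, which we call $Lv$.

For both $\mathcal H$ and $\mathcal G$, the transfinite sequence is given by the recursion $u_0=0$, $u_\alpha=L(h+\sup_{\gamma<\alpha}u_\gamma)$. For both, a real function $E\ge h$ is a superenvelope exactly when $LE=E-h$. This proves (C) and completes the proof of the Theorem. ∎

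## 5. Remarks

**1. Open covers.** Misiurewicz's original definition is
$$h^*(T)=\inf_{\mathcal V}\sup_{\mathcal U}\lim_n\tfrac1n\log C_n(\mathcal U|\mathcal V).$$
Here $\mathcal U$ and $\mathcal V$ are finite open covers, and $C_n(\mathcal U|\mathcal V)$ is the least integer $c$ such that each member of $\mathcal V^n$ can be covered by $c$ members of $\mathcal U^n$.

If every set of diameter at most $r$ lies in a member of $\mathcal V$, and $\operatorname{diam}\mathcal U\le\delta$, then $s_n(r,\delta)\le C_n(\mathcal U|\mathcal V)$. If instead $\operatorname{diam}\mathcal V\le r$, and every set of diameter at most $2\delta$ lies in a member of $\mathcal U$, then maximal separated subsets give the reverse inequality. Lebesgue's covering lemma now yields $h^*(T)=\inf_{r>0}\beta(r)$.

**2. The two variational principles follow.** Section 3 proved $h_{\rm top}(T)=\sup_\mu h_\mu(T)$ along the way. The last argument of Section 4 also works with the supremum over $\mu$ in place of the envelope. Together with (B), it gives the Downarowicz–Burguet formula
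$$h^*(T)=\lim_k\sup_\mu\bigl(h_\mu(T)-g_k(\mu)\bigr)$$
for every entropy structure $(g_k)$.
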